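\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\LL}{\mathbb L}
\newcommand{\g}{\mathfrak g}
\newcommand{\dg}{\dot{\mathfrak g}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fd}{\mathfrak d}
\newcommand{\K}{\mathcal K}
\newcommand{\D}{\mathcal D}
\newcommand{\R}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\dd}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\vac}{\mathbf 1}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ch}{ch}

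\begin{document}

\title{Vertex operator realizations and generalized Verma modules for toroidal algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which irreducible bounded modules for a full toroidal Lie algebra can be realized in a vertex algebra with finitely many generating fields, and we construct the realizations. We also find the composition factors of the generalized Verma modules induced from tensor modules of non-zero central charge.
\end{abstract}

\section{Introduction}

How much of the representation theory of toroidal Lie algebras can be reached by vertex operators? For an affine Kac--Moody algebra, every module with energy bounded below is a module for a vertex algebra with finitely many generating fields \cite{FZ}. The full toroidal algebra
\[
\g=(\R\otimes\dg)\oplus\K\oplus\D,\qquad \R=\C[t_0^{\pm1},\dots,t_N^{\pm1}],
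\]
where $\dg$ is simple, $\K=\Omega^1_\R/d\R$ and $\D=\Der\R$, needs infinitely many fields. It is graded by the degree in $t_0$. Every irreducible $\g_0$-module $T$ is the top of a unique irreducible bounded module $L(T)$, a quotient of the generalized Verma module $M(T)$.

Vertex operator representations which include vector fields were found by Eswara Rao and Moody \cite{EM} and by Larsson \cite{L1}. Berman and Billig \cite{BB} took for $T$ a module of tensor fields on the $N$-dimensional torus. They proved that $L(T)$ then has finite dimensional weight spaces, although $M(T)$ does not. Berman, Billig and Szmigielski \cite{BBS} realized such modules, for a large subalgebra of $\g$, over the vertex operator algebra (VOA)
\begin{equation}\label{bbs}
V_{\widehat{\dg}}\otimes V^+_{Lat}\otimes V_{\widehat{gl}_N},
\end{equation}
whose middle factor is a subalgebra of a hyperbolic lattice VOA. Billig \cite{B} extended this to all of $\g$ by adding a Virasoro field, and Billig and Futorny \cite{BF1} treated $\D$ alone. The irreducible modules identified in these papers all have tensor modules as their tops.

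Here we allow an arbitrary top, an arbitrary central charge, and an arbitrary $\mathbb N$-graded vertex algebra strongly generated by finitely many fields. We first construct VOAs
\[
V_s=V^+_{Lat}\otimes F_s,\qquad s\ge0.
\]
For $s=0$ this is \eqref{bbs} in Billig's form, and $F_s$ is obtained by replacing $\dg\oplus gl_N$ with a Lie algebra of jets of order $s$. Our main result, Theorem \ref{main}, says that these account for everything:

\begin{quote}
\emph{An irreducible bounded $\g$-module has a vertex operator realization if and only if the vector fields satisfy at least one non-trivial normally ordered polynomial relation on it. In that case it is a subquotient of an irreducible module for a tensor power $V_s^{\otimes k}$.}
\end{quote}

When each of the $k$ factors has non-zero central charge, the subquotient is a submodule, and it spans the whole VOA module after the $k$ points of the torus are required to be distinct (Theorem \ref{exact}).

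Our second result concerns $M(T)$ for a tensor module $T$ of non-zero central charge. Having infinite dimensional weight spaces, it has no ordinary character. We show that its irreducible subquotients are nevertheless all among the modules of \cite{BB,B}, and that each has finite multiplicity (Theorem \ref{verma}). We compute the multiplicities by a character which counts tensor modules instead of weight vectors. For this character $M(T)$ has an infinite product as its denominator, and $L(T)$ is an explicit integer combination of generalized Verma modules. This is one answer to the request in \cite{B} for a character formula of Weyl type. We do not obtain from it the new number-theoretic identities hoped for there.

Section 2 fixes the notation. In Section 3 a counting argument shows that any realization produces a relation, and that any relation produces an element of the annihilator of the top. Section 4 constructs $V_s$. In Section 5 we show that one such element forces all sufficiently long products of operators, located at distinct points of the torus, to vanish on the top. The length of the longest surviving product is the number $k$, and in Section 6 we use this product to make the coordinates of the $k$ points act. Section 7 treats the generalized Verma modules.

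Several ideas come from earlier work. The construction in Section 4 is of Wakimoto type \cite{FF}, and Fock modules built from jets along a trajectory are due to Larsson \cite{L2}. Its degree zero part is the decomposition of \cite{XL,BIN}. Sections 5 and 6 use multi-point forms of the differentiators and the cover of Billig and Futorny \cite{BF2}. For the Witt algebra, the principle that one relation forces finite growth and finite support appears in the work of Iyudu and Sierra \cite{IS} and of Petukhov and Sierra \cite{PS}, and multi-point homomorphisms are studied by Pham \cite{P}.

Finally, Theorem \ref{main} reduces the problem to modules for an explicit algebra, made of differential operators and the enveloping algebra of a finite dimensional Lie algebra. We do not list its irreducible modules, which include all irreducible $D$-modules on a torus. Unbounded $\g$-modules are not considered.

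\section{Toroidal algebras}

Let $N\ge1$ and $A=\C[t_1^{\pm1},\dots,t_N^{\pm1}]$, the ring of functions on the torus $\TT$. Put $W=\Der A$ and
\[
\dd_0=\frac{\dd}{\dd t_0},\quad d_0=t_0\dd_0,\quad \dd_i=t_i\frac{\dd}{\dd t_i}\ (i\ge1),\quad k_i=\frac{dt_i}{t_i}\ (i\ge0).
\]
We write $t^m=t_1^{m_1}\cdots t_N^{m_N}$. Let $\dg$ be a finite dimensional simple Lie algebra with invariant form $(\,,)$, and fix $\mu,\nu\in\C$. In $\g$, vector fields act on $\R\otimes\dg$ and $\K$ by the Lie derivative, $\K$ commutes with $(\R\otimes\dg)\oplus\K$, and
\begin{align}
[fg_1,hg_2]&=fh[g_1,g_2]+(g_1,g_2)\,h\,df,\label{br1}\\
[\xi,\eta]&=[\xi,\eta]_\D+\sum_{a,b=0}^N\bigl(\mu\,\dd_b\xi^a\,d(\dd_a\eta^b)+\nu\,\dd_a\xi^a\,d(\dd_b\eta^b)\bigr)\label{br2}
\end{align}
for $\xi=\sum\xi^a\dd_a$ and $\eta=\sum\eta^a\dd_a$. The cocycle in \cite{B} is written with $d_0$ in place of $\dd_0$. It differs from ours by the coboundary of $\xi\mapsto(\mu\dd_0\xi^0+\nu\sum\dd_a\xi^a-(\mu+\nu)\xi^0/2t_0)k_0$, so the algebras are isomorphic.

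Give the elements of $A\,dt_0$ weight $0$, those of $W$, $A\otimes\dg$ and $\Omega^1_A$ weight $1$, and those of $A\dd_0$ weight $2$. The \emph{toroidal fields} are
\[
e(z)=\sum_{n\in\Z}(t_0^ne)z^{-n-1}
\]
for these elements $e$. Their coefficients span $\g$.

Let $\g=\bigoplus\g_n$ be the grading by $\ad d_0$, which we call the degree. Subscripts $\pm$ denote the parts of positive and negative degree. A module is \emph{bounded} if it is graded as $L=\bigoplus_{\ell\ge0}L_\ell$ with $\g_nL_\ell\subset L_{\ell-n}$. We call $\ell$ the depth and $L_0\neq0$ the top. The irreducible bounded modules are the irreducible quotients $L(T)$ of $M(T)=\Ind_{\g_0\oplus\g_+}^\g T$, where $T$ is an irreducible $\g_0$-module.

We have $\g_0=E/dA$, where
\[
E=E_1\oplus\dots\oplus E_5=W\oplus Ad_0\oplus(A\otimes\dg)\oplus Ak_0\oplus\Omega^1_A
\]
is a free $A$-module. Write $\bar e\in W$ for the first component of $e\in E$. The formulas above lift the bracket of $\g_0$ to a bidifferential operator $E\times E\to E$ of order at most $3$. We choose the lift so that $[fd_0,hk_0]=-f\,dh$ and $[fd_0,E_5]=0$. No Jacobi identity is needed in $E$. Each $\ad e$ is triangular: it preserves $E_{\ge l}=\bigoplus_{j\ge l}E_j$, and its diagonal blocks are $\bar e$, acting on coefficients, plus $A$-linear maps.

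We regard $E^{\otimes n}$ as a free module over $A^{\otimes n}=\C[\TT^n]$. It is the direct sum of the modules $E_{\mathbf l}=E_{l_1}\otimes\dots\otimes E_{l_n}$, and we put $|\mathbf l|=\sum l_i$. For $w\in E^{\otimes n}$ let $\langle w\rangle\in U(\g_0)$ be the result of multiplying the factors. Let $I_{ij}\subset A^{\otimes n}$ be the ideal of the locus where the $i$th and $j$th points coincide, and let
\[
\fd_n=\prod_{i<j}I_{ij}.
\]
This ideal is generated by the products $\delta=\prod_{i<j}(t^{(i)}_{a}-t^{(j)}_{a})$, where $a$ may depend on $(i,j)$. The letter $\delta$ will always denote such a product, and a subscript $\delta$ will denote localization.

Two elementary facts will be used often. First, for any ideal $I$, a differential operator of order $C$ maps $I^r$ into $I^{r-C}$. In particular $\langle w\rangle$ is unchanged by permuting the factors of $w\in\fd_n^4E^{\otimes n}$. Second, the ideals $I_{1,k+1},\dots,I_{k,k+1}$ are pairwise comaximal in $(A^{\otimes k})_\delta\otimes A$. So the Taylor polynomials of degree $<r$ of an element of this ring at the $k$ points can be prescribed arbitrarily, and they all vanish exactly on $\prod_jI_{j,k+1}^r$. We refer to this, and to its version for $k$ fixed distinct points, as \emph{interpolation}.

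\begin{lemma}\label{stable}
Let the ideal $I\subset A^{\otimes n}$ be stable under the diagonal action of $W$. Between $I^{r+15n}E^{\otimes n}$ and $I^rE^{\otimes n}$ there is a subspace stable under the diagonal action of every $\ad e$.
\end{lemma}

\begin{proof}
Take $\bigoplus_{\mathbf l}I^{r+15n-3|\mathbf l|}E_{\mathbf l}$. The diagonal blocks together preserve each summand. The other blocks increase $|\mathbf l|$ and have order at most $3$.
\end{proof}

\section{Vertex operator algebras}

We follow \cite{K} and write $Y(v,z)=\sum v_{(n)}z^{-n-1}$. As in \cite{BBS}, homogeneous spaces may be infinite dimensional.

\begin{center}{\sl Realizations and relations}\end{center}

A graded vertex algebra $\cW=\bigoplus_{n\ge0}\cW_n$ is of \emph{finite type} if it is spanned by the monomials $a^{i_1}_{(-n_1)}\cdots a^{i_p}_{(-n_p)}\vac$, $n_j\ge1$, in finitely many homogeneous vectors $a^1,\dots,a^g$. Examples are the affine, Heisenberg, Virasoro and positive definite lattice VOAs, the algebra $V^+_{Lat}$, and their tensor products.

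\begin{definition}
A vertex operator realization of a $\g$-module $L$ consists of a vertex algebra $\cW$ of finite type, a $\cW$-module $M$, and a weight preserving linear assignment $e\mapsto v_e\in\cW$, such that $e(z)\mapsto Y_M(v_e,z)$ makes $M$ a $\g$-module having $L$ as a subquotient.
\end{definition}

Let $\g^{(+)}$ be the span of the $t_0^ne$ with $n\ge0$. Then $V_\g=U(\g)/U(\g)\g^{(+)}$ is a vertex algebra, and every bounded $\g$-module $L$ is a $V_\g$-module \cite{DLM,B}. The vertex operator of
\begin{equation}\label{mon}
(t_0^{-n_1}e_1)\cdots(t_0^{-n_p}e_p)\vac,\qquad n_j\ge1,
\end{equation}
is the normally ordered product of the fields $\dd_z^{n_j-1}e_j(z)/(n_j-1)!$.

\begin{definition}
The vector fields satisfy a relation on $L$ if $Y_L(v,z)=0$ for some non-trivial linear combination $v$ of ordered PBW monomials \eqref{mon} in which every $e_j$ has the form $t^m\dd_a$, $0\le a\le N$.
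\end{definition}

\begin{lemma}\label{count}
If $L$ has a vertex operator realization, then the vector fields satisfy a relation on $L$.
\end{lemma}

\begin{proof}
We use a filtration of the kind introduced by Li \cite{Li}. Write the finitely many non-zero vectors $a^i_{(n)}a^j$, $n\ge0$, in terms of monomials, and let $C$ bound their lengths. Give $a^i$ the size $C\,\mathrm{wt}(a^i)+1$. Let $G_d$ be the span of the monomials whose sizes add up to at most $d$. Since $\mathrm{wt}(a^i_{(n)}a^j)<\mathrm{wt}(a^i)+\mathrm{wt}(a^j)$, these products have smaller size than $a^i$ and $a^j$ together. It follows that for $u\in G_d$ and $v\in G_{d'}$,
\[
u_{(n)}v\in G_{d+d'}\ \ (n<0),\qquad u_{(n)}v\in G_{d+d'-1}\ \ (n\ge0).
\]
This is an induction on $d+d'$. For a generator $u$, commute $u_{(n)}$ past the first factor of $v$. For general $u$, remove its first factor by the iterate formula.

So the factors of a monomial commute modulo smaller size, and
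\[
\dim(G_d\cap\cW_w)\le(d+1)^g\sum_{j\le w}p_g(j),
\]
where $p_g$ counts partitions in $g$ colours. The first factor accounts for the modes $a^i_{(-1)}$. A mode $a^i_{(-n)}$ adds at least $n-1$ to the weight.

Choose $g+1$ elements $e=t^m\dd_1$. They give $p_{g+1}(w)$ ordered monomials \eqref{mon} of weight $w$. The same monomials in the $v_e$ lie in $G_{C'w}\cap\cW_w$ for a constant $C'$. As $\log p_g(w)\sim\pi\sqrt{2gw/3}$, they are linearly dependent for large $w$. The resulting identity between normally ordered products holds on $M$, and hence on $L$.
\end{proof}

\begin{center}{\sl Passing to the top}\end{center}

Consider the following condition on a $\g_0$-module $T$.
\begin{quote}
$(*)$ Some element of $\Ann_{U(\g_0)}T$ has a leading symbol in $S(\g_0)$ whose image in $S(W)$ is non-zero.
\end{quote}

\begin{lemma}\label{top}
If the vector fields satisfy a relation on a bounded module $L$, then its top $T$ satisfies $(*)$.
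\end{lemma}

\begin{proof}
The kernel $J$ of $v\mapsto Y_L(v,z)$ is a graded $\g$-submodule of $V_\g$. Let $\D'$ be the quotient of $\D$ by the fields regular at $t_0=0$. An element of $J$ of PBW length at most $n$ has a symbol, which we project to a symmetric tensor in $\D'^{\otimes n}$. These tensors form a module for $\C[t_0]\otimes W$. By hypothesis it contains some $w\ne0$, for some $n\ge1$.

In $\D'$ we have, for $\xi,\eta\in W$ and $j\ge1$,
\[
[t_0^{j-1}\xi,\ t_0^{-j}\eta+t_0^{1-j}f\dd_0]=t_0^{-1}\bigl([\xi,\eta]-(j-1)f\xi\bigr).
\]
If this vanishes for all $\xi$, then replacing $\xi$ by $h\xi$ gives $\eta=0$, and then $(j-1)f=0$. So these maps $\D'_{-j}\to t_0^{-1}W$ have no common kernel. Choose a non-zero component of $w$, of multidegree $(-j_1,\dots,-j_n)$. For suitable $b_i=t_0^{j_i-1}\xi_i$, its image under $\ad b_1\otimes\dots\otimes\ad b_n$ is non-zero. It is therefore non-zero at some $n$-tuple of distinct points.

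By interpolation we may assume that $\xi_i$ vanishes to high order at each of these points except the $i$th. At this $n$-tuple the diagonal action of $b_1\cdots b_n$ then agrees with the factorwise action. Taking a homogeneous component, we obtain $v\in J$ of weight $n$ and length $n$ whose projected symbol is a non-zero element of $S^n(t_0^{-1}W)$.

The degree zero coefficient of the vertex operator of \eqref{mon} is a sum of products of $p$ homogeneous elements of $\g$. As in \cite{FZ}, we move the elements of positive degree to the right. On a top, finitely many products survive, and each acts as an element of $U(\g_0)$ of length at most $p$. The length is less than $p$ unless all factors have degree zero. So $v$ gives an element of $\Ann T$ of length at most $n$. Only monomials with $p=n$ and all $e_j\in W$ contribute to its image in $S^n(W)$. They have all $n_j=1$, because $v$ has weight $n$. This image is thus the projected symbol of $v$.
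\end{proof}

\begin{center}{\sl The lattice part}\end{center}

We use indices $\alpha=(i,n)$ with $1\le i\le N$ and $n\in\Z$, and the sign of $\alpha$ is that of $n$. Consider operators $q_i^{\pm1}$, $x^{i,n}$ ($n\ne0$) and $p_{i,n}$, of degrees $0$, $-n$ and $n$, whose only non-zero commutators are
\[
[p_{i,n},x^{i,n}]=1,\qquad[p_{i,0},q^m]=m_iq^m .
\]
The \emph{creation operators} are the $x^\alpha$ with $\alpha>0$ and the $p_\alpha$ with $\alpha<0$. Let $\mathcal F$ be the polynomial algebra in them. The $q_i^{\pm1}$ and $p_{i,0}$ generate the algebra $D(\TT)$ of differential operators on $\TT$.

Put $x_i(z)=\sum_{n\ne0}x^{i,n}z^n$. The VOA $V^+_{Lat}=\mathcal F\otimes\C[q_1^{\pm1},\dots,q_N^{\pm1}]$ of \cite{BBS} has the fields
\[
q^me^{m\cdot x(z)},\qquad x_i'(z),\qquad p_i(z)=\sum_np_{i,n}z^{-n-1}.
\]
The same formulas make the tensor product of $\mathcal F$ with any $D(\TT)$-module a $V^+_{Lat}$-module (cf.\ \cite{BDT}). Indeed, the matrix coefficients of the vertex operators with respect to $\mathcal F$ lie in $D(\TT)$, which acts faithfully on Laurent polynomials.

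\section{Toroidal VOAs}

Let $\fa$ be defined like $\g$, with $\R$ replaced by $\C[t_0^{\pm1}][y_1,\dots,y_N]$, and with $\dd_i=\dd/\dd y_i$ and $k_i=dy_i$ for $i\ge1$. Besides the degree it has a grading $\fa=\bigoplus_{d\ge-1}\fa^{(d)}$ by \emph{order}, in which $y_i$ and $dy_i$ have order $1$ and $\dd_i$ has order $-1$. The substitution $t_i=e^{y_i}$ maps $\g$ homomorphically into $\prod_d\fa^{(d)}$.

The subalgebra $\fa^{(-1)}$ is abelian, with basis $\ve_{i,n}=t_0^n\dd_i$. Put $\fs=\bigoplus_{d\ge0}\fa^{(d)}$. For $u\in\fa^{(0)}$ write $[\ve_\alpha,u]=\sum_\beta u_\alpha^\beta\ve_\beta$. The standard cocycle on infinite matrices gives the cocycle
\[
\gamma(u,v)=\sum_{\alpha<0\le\beta}(u_\alpha^\beta v_\beta^\alpha-v_\alpha^\beta u_\beta^\alpha)
\]
on $\fa^{(0)}$, which we pull back to $\fs$. Let $\ff_s$ be the central extension of $\fs/\fa^{(>s)}$ by $\gamma$. The new central element will always act as $1$.

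The cocycle $\gamma$ is local. It vanishes on pairs of elements regular at $t_0=0$, and $\gamma(\dd_0,\cdot)=0$. So the vacuum module $F_s$ of $\ff_s$ is a vertex algebra of finite type. Its generating fields are the $(y^\beta e)(z)$ of order between $0$ and $s$, where $e$ is one of $\dd_a$, $dt_0$, $dy_i$ or belongs to a basis of $\dg$. Put
\[
V_s=V^+_{Lat}\otimes F_s .
\]
By a \emph{mode} we mean one of $q_i^{\pm1},x^\alpha,p_\alpha$ or a homogeneous element of $\ff_s$.

Let $X=\sum_ix_i(t_0)\dd_i=\sum_{\alpha\neq0}x^\alpha\ve_\alpha$. For $u\in\g$ of degree $m$ in $t_1,\dots,t_N$, form the series
\[
\tilde u=q^me^{\ad X}u=\sum_\alpha\tilde u^\alpha\ve_\alpha+\tilde u^{\fs},
\]
where $\tilde u^\fs$ is the part of order $\ge0$. Define
\begin{equation}\label{rho}
\rho(u)=\sum_{\alpha\ge0}\tilde u^\alpha p_\alpha+\sum_{\alpha<0}p_\alpha\tilde u^\alpha+\tilde u^\fs ,
\end{equation}
where the coefficients of $\tilde u^\fs$ act through $\ff_s$. For homogeneous $u$ this series is homogeneous and normally ordered. So only finitely many of its terms act non-trivially on a given vector of a bounded module for the modes.

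\begin{theorem}\label{real}
Formula \eqref{rho} defines a representation of $\g$ on every bounded module for the modes. It sends each toroidal field to the vertex operator of a vector of the same weight in $V_s$.
\end{theorem}

\begin{proof}
The map $u\mapsto\tilde u$ preserves brackets. Put $\nabla_\alpha=[p_\alpha,\cdot\,]$. Since $\fa^{(-1)}$ is abelian, $\nabla_\alpha\tilde u=[\ve_\alpha,\tilde u]$ for all $\alpha$. Hence
\begin{equation}\label{classical}
[\tilde u,\tilde v]=\sum_\alpha(\tilde u^\alpha\nabla_\alpha\tilde v-\tilde v^\alpha\nabla_\alpha\tilde u)+[\tilde u^\fs,\tilde v^\fs].
\end{equation}
Compute $[\rho(u),\rho(v)]$ by Wick's theorem. The single contractions give the normally ordered form of the sum in \eqref{classical}. The bracket in $\ff_s$ gives the last term of \eqref{classical}, plus $\gamma(\tilde u^\fs,\tilde v^\fs)$. The double contractions give
\[
-\sum_{\alpha<0\le\beta}(\nabla_\alpha\tilde u^\beta\,\nabla_\beta\tilde v^\alpha-\nabla_\alpha\tilde v^\beta\,\nabla_\beta\tilde u^\alpha).
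\]
Now $\nabla_\alpha\tilde u^\beta$ is the coefficient of $\ve_\beta$ in $[\ve_\alpha,\tilde u]$, so this sum is $-\gamma(\tilde u^\fs,\tilde v^\fs)$. The two extra terms cancel, and $[\rho(u),\rho(v)]=\rho([u,v])$.

For a function $f(t_0,y)$ put $f^x=f(t_0,y+x(t_0))$. By the Lie derivative formula and \eqref{br2}, $e^{\ad X}$ sends $fe$ to $f^xe$ when $e$ is $dt_0$, or $\dd_i$ with $i\ge1$, or lies in $\dg$. In the remaining cases
\begin{align*}
e^{\ad X}(f\,dy_i)&=f^x(dy_i+x_i'\,dt_0),\\
e^{\ad X}(f\dd_0)&=f^x\Bigl(\dd_0-\sum_ix_i'\dd_i\Bigr)-\mu\sum_ix_i''(\dd_if)^x\,dt_0 .
\end{align*}
Take $f=t_0^ne^{m\cdot y}$. We see that $\rho$ sends each toroidal field to a finite sum of normally ordered products of $q^me^{m\cdot x(z)}$, derivatives of $x(z)$, and one field $p_i(z)$ or $(y^\beta e)(z)$. The weights agree because $\rho$ preserves degrees.
\end{proof}

For $s=0$ the $y_j\dd_i$ span $gl_N$, and \eqref{rho} contains the formulas of \cite{BBS}. If $k_0$ acts as $c$, the affine $sl_N$ has level $1-\mu c$, and the summand $1$ comes from $\gamma$.

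Let $\mathfrak b_s$ be the finite dimensional Lie algebra $(\fs/\fa^{(>s)})_0$, and put
\[
B_s=D(\TT)\otimes U(\mathfrak b_s).
\]
Let $P$ be an irreducible $B_s^{\otimes k}$-module. Induce it to a bounded module for $k$ commuting copies of the modes, and divide by the largest graded submodule that meets $P$ trivially. The result $\LL(P)$ is the tensor product of $\mathcal F^{\otimes k}$ with a module for $D(\TT)^{\otimes k}$ and $\ff_s^{\oplus k}$. It is an irreducible $V_s^{\otimes k}$-module, in which only the vectors of $P$ are killed by all modes of positive degree.

The algebra $\g$ acts on $\LL(P)$ by $\rho=\rho_1+\dots+\rho_k$. On the top, $\g_0$ acts through the homomorphism
\begin{equation}\label{pi}
\pi:\g_0\to B_s^{\otimes k},\qquad\pi(t^me)=\sum_{j=1}^k\bigl(q^me^{m\cdot y}e\bigr)^{(j)} .
\end{equation}
Here $e\in E$ has constant coefficients, $(j)$ refers to the $j$th factor, terms of order $>s$ are dropped, and $\dd_i\in\fa^{(-1)}$ is read as $p_{i,0}$.

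\section{Relations in the top}

For $e,e'\in E$ put $D(e\otimes e')=\ad e\,\ad e'$, an operator on $E$. For $F\in A\otimes A$ let $F_\Delta\in A$ be its restriction to the diagonal.

\begin{lemma}\label{diff}
For each $l$ there are elements $\theta\in E\otimes E$ and $A$-linear maps $\varphi_\theta:W\to E_l$, whose images together span $E_l$, such that
\[
D(F\theta)e\equiv F_\Delta\,\varphi_\theta(\bar e)\pmod{E_{\ge l+1}}
\]
for all $F\in A\otimes A$ and $e\in E$.
\end{lemma}

\begin{proof}
Let $t$ be one of $t_1,\dots,t_N$ and let $\zeta=1\otimes t-t\otimes1$. For $\xi,\xi'\in W$ and $g_1,g_2\in\dg$ we use
\[
\begin{array}{c|l|l}
l&\theta&\varphi_\theta(\eta)\\ \hline
1&\zeta^2\,\xi\otimes\xi'&-2\eta(t)\bigl(\xi(t)\xi'+\xi'(t)\xi\bigr)\\
2&\zeta^2\,\xi\otimes d_0&-2\eta(t)\xi(t)d_0\\
3&\zeta\,g_1\otimes g_2&-\eta(t)[g_1,g_2]\\
4&\zeta^2\,\xi\otimes k_0&-2\eta(t)\xi(t)k_0\\
5&\zeta^2\,d_0\otimes k_0&2\eta(t)\,dt
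\end{array}
\]
To check a row, expand the double bracket with coefficients $f\otimes h$, modulo $E_{\ge l+1}$, and put $\eta=\bar e$. The factor $\zeta^j$ kills the terms with fewer than $j$ derivatives on $f$ and $h$. In the five cases the remaining terms are
\begin{gather*}
-f\,\xi\eta(h)\,\xi'+\xi'(f)\eta(h)\,\xi,\qquad -f\,\xi\eta(h)\,d_0,\qquad -f\eta(h)[g_1,g_2],\\
-f\,\xi\eta(h)\,k_0,\qquad f\,d(\eta(h)).
\end{gather*}
These give the table. The images span because the $t_i$ are invertible and $\dg=[\dg,\dg]$.
\end{proof}

\begin{proposition}\label{points}
If a $\g_0$-module $T\ne0$ satisfies $(*)$, then $\langle\fd_n^rE^{\otimes n}\rangle T=0$ for some $n,r\ge1$.
\end{proposition}

\begin{proof}
Let $n$ be the degree of the symbol in $(*)$ and write $\fd=\fd_n$. Call a symmetric tensor $w\in E^{\otimes n}$ \emph{leading} if $\langle w\rangle$, plus an element of length $<n$, annihilates $T$. The projections $\bar w\in W^{\otimes n}$ of the leading tensors form a non-zero $W$-module. Let $\mathcal N$ be its span over $A^{\otimes n}$.

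Fix $n$ distinct points of $\TT$. By interpolation, a vector field can have arbitrary jets at them. Fields with constant jets lower the order of vanishing of a tensor, so some $\bar w$ is non-zero at this $n$-tuple. Fields vanishing at the points act on the fibre $(\C^N)^{\otimes n}$ through $gl_N^{\oplus n}$, irreducibly. So the $\bar w$ span the fibre. By Nakayama's lemma and the Nullstellensatz,
\begin{equation}\label{N}
\mathcal N\supset\fd^{r_0}W^{\otimes n}\quad\text{for some }r_0 .
\end{equation}

Group the points of $\TT^{2n}$ into $n$ consecutive pairs. Let $\mathfrak e$ be the product of the $I_{ij}$ with $i<j$ in different pairs. Making the two points of each pair equal gives a map $F\mapsto F_\Delta$ of $\mathfrak e^R$ onto $\fd^{4R}$. Take $R\ge6n+4$, $F\in\mathfrak e^R$ and
\[
\Theta=F\cdot\theta_1\otimes\dots\otimes\theta_n\in E^{\otimes2n},
\]
with $\theta_i$ as in Lemma \ref{diff} for the index $l_i$. The adjoint action of $\langle\Theta\rangle$ on $U(\g_0)$ preserves $\Ann T$.

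Apply it to a product of $p\le n$ elements of $\g_0$, using the Leibniz rule. Each term comes from a differential operator of order at most $6n$ in $\Theta$. If members of two different pairs act on the same factor, the result is restricted to a locus on which $\mathfrak e$ vanishes, so the term is zero. For $p<n$ every term is of this kind. For $p=n$, in the surviving terms each pair acts on its own factor.

Let $D(\Theta)$ be the operator on $E^{\otimes n}$ in which the $i$th pair acts on the $i$th factor. Its image lies in $\fd^{R-6n}E^{\otimes n}$, where $\langle\,\cdot\,\rangle$ is invariant under permutations. So for a leading tensor $w$ the surviving terms add up to $n!\langle D(\Theta)w\rangle$, and
\begin{equation}\label{kills}
\langle D(\Theta)w\rangle T=0 .
\end{equation}

We now show, by descending induction on $|\mathbf l|$, that $\langle\fd^rE_{\mathbf l}\rangle T=0$ for large $r$. By Lemma \ref{diff},
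\[
D(\Theta)w\in F_\Delta\,(\varphi_{\theta_1}\otimes\dots\otimes\varphi_{\theta_n})\bar w+\sum_{|\mathbf l'|>|\mathbf l|}\fd^{R-6n}E_{\mathbf l'} .
\]
For large $R$ the sum acts as zero on $T$, by induction. By \eqref{kills}, so does the first term. As $F$, $w$ and the $\theta_i$ vary, the span of the first terms contains $\fd^{4R+r_0}E_{\mathbf l}$, by \eqref{N}.
\end{proof}

\section{Modules for toroidal VOAs}

We identify $O=A^{\otimes k}$ with the Laurent polynomials in the variables $q$ of $B_s^{\otimes k}$. A vector is \emph{torsion} if a power of $\fd_k\subset O$ kills it.

\begin{theorem}\label{main}
Let $L$ be an irreducible bounded $\g$-module with top $T$. The following are equivalent.

(1) $L$ has a vertex operator realization.

(2) The vector fields satisfy a relation on $L$.

(3) The algebra $U(\g_0)/\Ann T$ has finite Gelfand--Kirillov dimension.

(4) For some $k,s\ge0$, the top $T$ is a $\g_0$-submodule of an irreducible $B_s^{\otimes k}$-module $P$ without torsion.

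In this case $L$ is a quotient of the submodule $U(\g)T$ of the irreducible $V_s^{\otimes k}$-module $\LL(P)$.
\end{theorem}

\begin{proof}
Assume (4). Then $U(\g)T$ is a non-zero quotient of $M(T)$, so it maps onto $L$. With Theorem \ref{real} this gives (1). Also $U(\g_0)/\Ann T$ is a quotient of a subalgebra of $B_s^{\otimes k}$, which gives (3). By Lemmas \ref{count} and \ref{top}, (1) implies (2), and (2) implies $(*)$. If $(*)$ fails, the ordered monomials in a basis of $W$ are independent modulo $\Ann T$, so (3) fails. It remains to deduce (4) from $(*)$.

By Proposition \ref{points} there is a least $k\ge0$ such that
\begin{equation}\label{k1}
\langle\fd_{k+1}^sE^{\otimes(k+1)}\rangle T=0\quad\text{for some }s\ge1 .
\end{equation}
Fix such an $s$. If $k=0$, then $T$ is trivial and we take $P=\C$. Let $k\ge1$. Then
\begin{equation}\label{k0}
\langle\fd_k^rE^{\otimes k}\rangle v\ne0\quad\text{for all }r\text{ and all }0\ne v\in T .
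\end{equation}
Otherwise, let $H$ be the subspace given by Lemma \ref{stable}. The vectors killed by $\langle H\rangle$ form a non-zero submodule, hence all of $T$. This contradicts the minimality of $k$.

Fix a generator $\delta$ of $\fd_k$. The algebra $\g_0$ acts on $O_\delta$ by $a(h)=[\pi(a),h]$. The space $O_\delta\otimes\g_0$ is a Lie algebra, and $O_\delta\otimes T$ is a module for it, by
\begin{align*}
[f\otimes a,h\otimes b]&=fa(h)\otimes b-hb(f)\otimes a+fh\otimes[a,b],\\
(f\otimes a)(h\otimes v)&=fa(h)\otimes v+fh\otimes av .
\end{align*}
Let $\mathcal E\subset(B_s^{\otimes k})_\delta$ be the $O_\delta$-span of the $p^{(j)}_{i,0}$ and the $k$ copies of $\mathfrak b_s$. Then $\pi$ extends to an $O_\delta$-linear homomorphism $O_\delta\otimes\g_0\to\mathcal E$. By \eqref{pi} it takes Taylor polynomials at the $k$ points, so it is onto by interpolation. Its kernel $\mathfrak n$ is an ideal which acts $O_\delta$-linearly. Therefore $\mathcal E$ acts on
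\[
\check T=(O_\delta\otimes T)/\mathfrak n(1\otimes T).
\]
The operators from $O$, the $p^{(j)}_{i,0}$ and the copies of $\mathfrak b_s$ satisfy the defining relations of $B_s^{\otimes k}$. So $\check T$ is a $B_s^{\otimes k}$-module, and $v\mapsto1\otimes v$ is a $\g_0$-homomorphism $T\to\check T$. We claim that it is non-zero for some $\delta$.

Represent an element of $\mathfrak n$ in $O_\delta\otimes E$. At each of the $k$ points, the Taylor polynomials of degree $<s$ of its first four components vanish, and that of the fifth is an exact form. By interpolation we can subtract an element of $O_\delta\otimes dA$ so that this one vanishes too. Thus $\mathfrak n$ lies in the image of $\mathfrak j^s(O_\delta\otimes E)$, where $\mathfrak j=\prod_jI_{j,k+1}$.

For $w\in\fd_k^sE^{\otimes k}$ define
\[
\lambda_w:O\otimes T\to T,\qquad f\otimes v\mapsto\langle fw\rangle v .
\]
If $\sum f_i\otimes e_i\in\mathfrak j^s(O\otimes E)$, then $\sum f_iw\otimes e_i\in\fd_{k+1}^sE^{\otimes(k+1)}$, because $\fd_{k+1}=\fd_k\mathfrak j$. By \eqref{k1}, $\lambda_w$ kills $\sum f_i\otimes e_iv'$ for every $v'\in T$. Suppose that $v\ne0$ maps to zero in $\check T$. Clearing denominators, some $\delta^r\otimes v$ is a sum of such elements, and so $\langle\delta^rw\rangle v=0$ for all $w$. If this happened for every $\delta$, it would contradict \eqref{k0}. The claim follows.

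For such a $\delta$ the irreducible module $T$ embeds in $\check T$. The $B_s^{\otimes k}$-submodule it generates is cyclic, so it has an irreducible quotient $P$. The image of $T$ generates $P$, and hence $T$ embeds in $P$.

The torsion vectors of $P$ form a submodule. By \eqref{pi}, $\pi\langle w\rangle$ is a sum of finitely many fixed elements of $B_s^{\otimes k}$, each multiplied on the left by a derivative of a coefficient of $w$ evaluated at some $(q^{(j_1)},\dots,q^{(j_k)})$. For $w\in\fd_k^rE^{\otimes k}$ and large $r$, these functions vanish if two of the $j_i$ agree. Otherwise they lie in $\fd_k^{r-C}$, with $C$ independent of $r$. So a non-zero torsion vector of $T$ would contradict \eqref{k0}. Therefore $P$ has no torsion.
\end{proof}

The last paragraph also shows that $\pi\langle\fd_{k+1}^rE^{\otimes(k+1)}\rangle=0$ for large $r$. So the number $k$ in \eqref{k1} is the least possible number of factors.

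Every $k$ occurs. Take $s=0$, and let $P$ be a tensor product of irreducible $B_0$-modules which are supported at $k$ distinct points of $\TT$ and on which $k_0$ is non-zero. By interpolation, a $\g_0$-submodule is stable under the action of $\g_0$ on each factor separately. This action includes multiplication by $A$, so it generates that of $B_0$. Hence $T=P$ is irreducible, and symmetric elements of $\fd_k^r(Ak_0)^{\otimes k}$ show that \eqref{k0} holds. On the other hand $\pi(k_1)=0$, so an irreducible bounded module on which the central element $k_1$ is non-zero has no realization.

Next we locate $L$ inside $\LL(P)$. The $j$th copy of $k_0$ acts on $P$ by a scalar $c_j$, and $\sum c_j$ is the central charge of $L$.

\begin{theorem}\label{exact}
In Theorem \ref{main}(4), suppose that all $c_j\ne0$. Then

(1) the submodule $U(\g)T$ of $\LL(P)$ is isomorphic to $L$;

(2) it spans $\LL(P)_\delta$ over $O_\delta$, for every $\delta$.
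\end{theorem}

\begin{proof}
Write $\LL=\LL(P)$. It has no torsion, since its torsion vectors form a graded submodule which misses $P$. For $a\in\fa$ define $\rho_j(a)$ by \eqref{rho}, with $\tilde a=e^{\ad X}a$. For $h\in A$, $v\in\LL$ and $e$ with constant coefficients,
\begin{equation}\label{sep}
\rho(t_0^nhe)v=\sum_j\sum_\beta\frac{(\dd^\beta h)(q^{(j)})}{\beta!}\,\rho_j(t_0^ny^\beta e)v .
\end{equation}
The sum is finite, because a term which acts non-trivially on $v$ contains boundedly many $x^\alpha$. By interpolation, in $\LL_\delta$ each $\rho_j(t_0^ny^\beta e)v$ is an $O_\delta$-combination of the vectors $\rho(t_0^nhe)v$.

In Steps 1--3 we fix $j$ and use only the modes of the $j$th factor. Write $\LL=\mathcal F\otimes\Omega$ accordingly. Let $\K^{(d)}\subset\fa^{(d)}$ be the space of classes of $1$-forms.

{\sl Step 1.} As $c_j\ne0$, there is a largest $\kappa\ge0$ for which $\K^{(\kappa)}$ acts non-trivially on $\LL$ through $\ff_s$. It acts as an abelian ideal. Put $H=\K_0^{(\kappa)}$. We claim that $H$ kills no non-zero vector, and that $H\LL=\LL$.

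If $HP=0$, the submodule $\K^{(\kappa)}\LL$ misses $P$ and so is zero, which is false. Since $P$ is irreducible, $HP=P$ and $H$ kills no non-zero vector of $P$. Every mode $a$ satisfies $[H,[H,a]]=0$. Hence the vectors killed by some power of $H$ form a graded submodule, and so does $\bigcap_rH^r\LL$. The first misses $P$ and the second contains $P$, which proves the claim.

{\sl Step 2.} Let $v\in\LL_\ell$ be killed by $\rho_j(\ve_\alpha)=p_\alpha$ for $\alpha>0$, and by $\rho_j(\K_+^{(\kappa+1)})$. We claim that $v\in\Omega$.

By the first condition, $v$ is a polynomial in the $p_\alpha$, $\alpha<0$, with coefficients in $\Omega$. Let $v'$ be its part of highest polynomial degree, and put $v_\alpha=x^\alpha v'$ for $\alpha<0$. We must show that these vanish. In $\rho_j(\omega)v=0$, take the terms which are free of the creation operators $x^\alpha$ and have polynomial degree one less than $v'$. This gives
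\[
\sum_{\alpha<0}[\ve_\alpha,\omega]\,v_\alpha=0,\qquad\omega\in\K_+^{(\kappa+1)} .
\]
Suppose that the $v_\alpha$ generate a non-zero module over the polynomial ring on $\bigoplus_{|i|\le\ell}\K^{(\kappa)}_i$. By Step 1 and the Nullstellensatz, its support contains a point $\chi$ with $\chi(H)\ne0$. Elements of positive degree act nilpotently, so $\chi$ kills them. A non-zero linear form on the fibre at $\chi$ sends the $v_\alpha$ to numbers $b_\alpha$, not all zero.

Let $n\le\ell$ be the largest integer with $\dd_b=\sum_ib_{i,-n}\dd_i\ne0$. For $\omega$ of degree $n$ the equation becomes $\chi([t_0^{-n}\dd_b,\omega])=0$. After a linear change of the $y_i$ we may assume that $\dd_b=\dd_1$. Then
\[
[t_0^{-n}\dd_1,t_0^nhk_0]=\dd_1(h)k_0,\qquad[t_0^{-n}\dd_1,t_0^nh\,dy_i]=\dd_1(h)\,dy_i\quad(i\ge2).
\]
These elements span $H$, since $dy_1$ can be eliminated modulo exact forms. This contradicts $\chi(H)\ne0$.

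{\sl Step 3.} For $a\in\fs$, every term of $\rho_j(a)$ other than $a$ itself contains some $x^\alpha$. So for $v\in\Omega$,
\begin{equation}\label{cong}
\rho_j(a)v\equiv av\quad\text{modulo the images of the creation operators.}
\end{equation}

{\sl Step 4.} Let $v\in\LL$ be killed by $\g_+$. By \eqref{sep} and the absence of torsion, it is killed by every $\rho_j(\fa_+)$. By Steps 2 and 3 it is killed by all modes of positive degree, so $v\in P$. Hence every non-zero submodule of $U(\g)T$ meets $T$. This proves (1).

{\sl Step 5.} We prove $O_\delta L_\ell=(\LL_\ell)_\delta$ by induction. The space $O_\delta T$ is stable under $\mathcal E$, which settles $\ell=0$. For $\ell>0$, let $\phi$ be a linear form on $(\LL_\ell)_\delta$ which vanishes on $O_\delta L_\ell$, extended by zero to the other depths. By \eqref{sep} it vanishes on $O_\delta\rho_j(\fa_-)L$. The operators $p_\alpha$ with $\alpha<0$ and $\rho_j(\K^{(\kappa+1)}_-)$ commute with $O_\delta$. By induction, $\phi$ vanishes on their images in $\LL_\delta$.

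The graded dual of $\LL_\delta$ is a bounded right module, with positive and negative degrees exchanged. In it $H$ kills no non-zero vector, because $H\LL=\LL$. So Step 2 applies to $\phi$, and shows that it vanishes on the images of all creation operators.

For $a\in\fa_-$ and $f\in O_\delta$, the commutator $[\rho_j(a),f]$ is a series of negative degree in the $x^\alpha$. Each of its terms contains a creation operator. Hence $\phi$ vanishes on $\rho_j(\fa_-)\LL_\delta$, and by \eqref{cong} on $\fs_-\LL_\delta$ for each factor. The images of the modes of negative degree span $(\LL_\ell)_\delta$, so $\phi=0$.
\end{proof}

\section{Generalized Verma modules}

Now let $k=1$ and $s=0$, so that $\mathfrak b_0=\dg\oplus gl_N\oplus\C d_0\oplus\C k_0$. Fix $c\ne0$ and $\sigma\in\C^N$. For a finite dimensional $\mathfrak b_0$-module $Q$, formula \eqref{pi} defines the tensor module
\[
T(Q)=q^\sigma\C[q_1^{\pm1},\dots,q_N^{\pm1}]\otimes Q .
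\]
From now on $Q$ and $Q'$ are irreducible, with $k_0$ acting as $c$. Then $fk_0$ acts as $cf$, so $\g_0$ generates the action of $B_0$. The $T(Q)$ are therefore irreducible and pairwise non-isomorphic. Write $M(Q)$ and $L(Q)$ for $M(T(Q))$ and $L(T(Q))$, and $L_\ff(Q)$ for the irreducible bounded $\ff_0$-module with top $Q$.

We recall from \cite{BBS,B} that
\begin{equation}\label{LQ}
L(Q)=\LL(T(Q))=\mathcal F\otimes q^\sigma\C[q_1^{\pm1},\dots,q_N^{\pm1}]\otimes L_\ff(Q).
\end{equation}
Indeed, $cq^me^{m\cdot x(z)}$ and $p_i(z)$ are toroidal fields, and \eqref{rho} can then be solved for the fields of $\ff_0$.

For a module $Z$ and an irreducible module $S$, let $[Z:S]$ be the supremum of the number of factors isomorphic to $S$ in finite filtrations of $Z$. It is additive in short exact sequences. When the multiplicities below are finite, put
\[
\ch Z=\sum_{Q'}[Z:T(Q')]_{\g_0}\,\ch Q',
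\]
where $\ch Q'$ is the ordinary character of $Q'$.

For a space $Y$ with finite dimensional weight spaces under $\mathfrak b_0$, let $\Lambda(Y)=\prod(1-e^\lambda)$, the product over its weights with multiplicity. Writing $\mathsf q$ and $\mathsf y_i$ for the characters of $t_0^{-1}$ and $y_i$, the denominator of the toroidal algebra is
\[
\Lambda=\Lambda(\fa_-)=\prod_{j\ge1}\ \prod_{\beta\in\mathbb N^N}\ \prod_\lambda(1-\mathsf q^j\mathsf y^\beta e^\lambda).
\]
Here $\lambda$ runs over the weights of $\dg\oplus\C\oplus\C^N\oplus(\C^N)^*$. We also put
\[
\Lambda_0=\Lambda(\fa^{(0)}_-),\qquad\Lambda_1=\Lambda(\fa_-^{(>0)}/\K_-^{(1)}).
\]
The first of these is the usual denominator of $\ff_0$. All products are expanded in powers of $\mathsf q$, and each coefficient in increasing order.

\begin{theorem}\label{verma}
Every irreducible subquotient of $M(Q)$ is one of the modules $L(Q')$, and has finite multiplicity. We have
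\begin{equation}\label{weyl}
\ch M(Q)=\frac{\ch Q}{\Lambda},\qquad\ch L(Q)=\frac{\Lambda_1\cdot\Lambda_0\ch L_\ff(Q)}{\Lambda},
\end{equation}
where $\ch L_\ff(Q)$ is the ordinary character. The multiplicities are determined by
\begin{equation}\label{mult}
\sum_{Q'}[M(Q):L(Q')]\,\ch L_\ff(Q')=\frac{\ch Q}{\Lambda_0\Lambda_1}.
\end{equation}
\end{theorem}

\begin{proof}
Let $E'=E_1\oplus E_2\oplus E_3\oplus E_5$. For $j\ne0$ the relation $d(t_0^{-j}f)=0$ eliminates $k_0$, so $\g_{-j}=t_0^{-j}E'$. The action of $\g_0$ on it is triangular. Its diagonal blocks are tensor modules $A\otimes Y$, on which $fk_0$ acts as $0$ and $fd_0$ as $-jf$. Write $M=M(Q)$. Symmetrization gives an isomorphism of $\g_0$-modules
\begin{equation}\label{pbw}
M_\ell=\bigoplus\bigl(T(Q)\otimes\g_{-j_1}\otimes\dots\otimes\g_{-j_n}\bigr)^G,
\end{equation}
where the sum is over partitions of $\ell$, and $G$ permutes equal parts. Filter by $|\mathbf l|$. The associated graded module consists of the $G$-invariants in a finite sum of modules
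\[
\Gamma=T(Q)\otimes(A\otimes Y_1)\otimes\dots\otimes(A\otimes Y_n).
\]
Each $\Gamma$ is free of finite rank over $O'=A^{\otimes(n+1)}$, the ring of functions of points $z_0,\dots,z_n\in\TT$. Let $I\subset O'$ be the ideal of the diagonal $z_0=\dots=z_n$. Then $I^r\Gamma/I^{r+1}\Gamma$ is the tensor module whose fibre is the part of polynomial degree $r$ in
\begin{equation}\label{fibre}
Q\otimes(\C[y]\otimes Y_1)\otimes\dots\otimes(\C[y]\otimes Y_n).
\end{equation}

We claim that every irreducible subquotient $S=Z/Z'$ of $I^r\Gamma$ occurs in some $I^r\Gamma/I^{r'}\Gamma$. The operators $fk_0$ and $fd_0$ generate the subalgebra $C\subset O'$ generated by the functions $f(z_0)$ and $\sum_ij_if(z_i)$. By Newton's identities, the polynomial $\prod_i(u-f(z_i))^{j_i}$ in $u$ has coefficients in $C$. So $O'$ is finite over $C$, and $C$ is Noetherian by the Artin--Tate lemma. Put $I_C=I\cap C$. Since the $j_i$ are positive, the equations $\sum j_i(f(z_i)-f(z_0))=0$ define the diagonal. So $I_CO'$ contains a power of $I$.

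The $C$-module $S$ is finitely generated. Its annihilator generates a proper $W$-stable ideal of $O'$. Take a zero of this ideal. By interpolation, $W$ spans at that point the tangent space of the smallest partial diagonal through it. So the ideal vanishes on this partial diagonal, and hence $\Ann_CS\subset I_C$. By Nakayama's lemma $I_CS\ne S$. As $I_CS$ is a $\g_0$-submodule, it is zero. The Artin--Rees lemma now gives $Z\cap I^{r'}\Gamma\subset I_CZ\subset Z'$ for large $r'$, and the claim follows.

On the part of degree $r$ in \eqref{fibre}, the eigenvalue of $\sum y_i\dd_i$ tends to infinity with $r$. So the irreducible subquotients of $M_\ell$ are modules $T(Q')$, and a given $T(Q')$ does not occur in $I^r\Gamma$ for large $r$. Taking $G$-invariants in \eqref{fibre} gives $\ch M=\ch Q\cdot\ch S(\fa_-)=\ch Q/\Lambda$. The top of an irreducible subquotient of $M$ is a subquotient of some $M_\ell$. This proves the first assertion and the first formula in \eqref{weyl}.

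Filter \eqref{LQ} by the eigenvalues of $\sum y_i\dd_i$ on $\mathcal F\otimes L_\ff(Q)$. In \eqref{sep}, the elements of $\fa_0$ of positive order raise the eigenvalue. The remaining terms give the tensor module with fibre $\mathcal F\otimes L_\ff(Q)$. The creation operators have the weights of $\fa_-^{(-1)}\oplus\K_-^{(1)}$, so $\ch\mathcal F=\Lambda_0\Lambda_1/\Lambda$. This proves the second formula.

To obtain \eqref{mult} it suffices to show that $\ch M=\sum[M:L(Q')]\ch L(Q')$. Fix $\ell$. Let $Z^r\subset M_{\le\ell}$ be obtained by multiplying each tensor product in \eqref{pbw} by $I^r$, and put $M^r=U(\g)Z^r$. There is a constant $b$, depending only on $\ell$, such that
\[
Z^r\subset M^r_{\le\ell}\subset Z^{r-b}.
\]
To see this, write $U(\g)=U(\g_-)U(\g_0)U(\g_+)$. The proof of Lemma \ref{stable} handles $U(\g_0)$. At most $\ell$ factors come from each of $\g_\pm$. In terms of \eqref{pbw}, each of them acts by adding a tensor factor, applying differential operators of bounded order, restricting to partial diagonals and symmetrizing. These operations lower the order of vanishing on the diagonal by a bounded amount.

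Consequently a given $T(Q')$ does not occur in $M^r_{\le\ell}$ for large $r$, while $(M/M^r)_{\le\ell}$ has finite length over $\g_0$. By induction on this length, $M/M^r$ has a finite filtration whose factors are irreducible or vanish in depths $\le\ell$. Counting $T(Q')$ in these factors proves the identity. Finally, \eqref{mult} determines the multiplicities by induction on the depth, because $\ch L_\ff(Q')$ begins with $\ch Q'$.
\end{proof}

For generic $c$, the module $L_\ff(Q)$ is a tensor product of irreducible highest weight modules for $\widehat{\dg}$, $\widehat{sl}_N$, a Heisenberg algebra and the Virasoro algebra \cite{B}. Then $\Lambda_0\ch L_\ff(Q)$ is the product of their numerators. Expanding $\Lambda_1\Lambda_0\ch L_\ff(Q)$ in the characters $\ch Q'$, formula \eqref{weyl} expresses $\ch L(Q)$ as an integer combination of the $\ch M(Q')$.

\begin{thebibliography}{DLM}

\bibitem[BB]{BB} S. Berman, Y. Billig, Irreducible representations for toroidal Lie algebras, J. Algebra 221 (1999), 188--231.

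\bibitem[BBS]{BBS} S. Berman, Y. Billig, J. Szmigielski, Vertex operator algebras and the representation theory of toroidal algebras, Contemp. Math. 297 (2002).

\bibitem[BDT]{BDT} S. Berman, C. Dong, S. Tan, Representations of a class of lattice type vertex algebras, J. Pure Appl. Algebra 176 (2002).

\bibitem[B]{B} Y. Billig, A category of modules for the full toroidal Lie algebra, Int. Math. Res. Not. (2006), arXiv:math/0509368.

\bibitem[BF1]{BF1} Y. Billig, V. Futorny, Representations of Lie algebra of vector fields on a torus and chiral de Rham complex, Trans. Amer. Math. Soc. 366 (2014), arXiv:1108.6092.

\bibitem[BF2]{BF2} Y. Billig, V. Futorny, Classification of irreducible representations of Lie algebra of vector fields on a torus, J. Reine Angew. Math. 720 (2016).

\bibitem[BIN]{BIN} Y. Billig, C. Ingalls, A. Nasr, $\mathcal{AV}$ modules of finite type on affine space, arXiv:2002.08388.

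\bibitem[DLM]{DLM} C. Dong, H. Li, G. Mason, Vertex Lie algebras, vertex Poisson algebras and vertex algebras, Contemp. Math. 297 (2002).

\bibitem[EM]{EM} S. Eswara Rao, R. V. Moody, Vertex representations for $n$-toroidal Lie algebras and a generalization of the Virasoro algebra, Comm. Math. Phys. 159 (1994).

\bibitem[FF]{FF} B. Feigin, E. Frenkel, Affine Kac--Moody algebras and semi-infinite flag manifolds, Comm. Math. Phys. 128 (1990).

\bibitem[FZ]{FZ} I. Frenkel, Y. Zhu, Vertex operator algebras associated to representations of affine and Virasoro algebras, Duke Math. J. 66 (1992).

\bibitem[IS]{IS} N. Iyudu, S. J. Sierra, Enveloping algebras with just infinite Gelfand--Kirillov dimension, Ark. Mat. 58 (2020).

\bibitem[K]{K} V. Kac, Vertex algebras for beginners, 2nd ed., Amer. Math. Soc., 1998.

\bibitem[L1]{L1} T. A. Larsson, Lowest-energy representations of non-centrally extended diffeomorphism algebras, Comm. Math. Phys. 201 (1999).

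\bibitem[L2]{L2} T. A. Larsson, Extended diffeomorphism algebras and trajectories in jet space, Comm. Math. Phys. 214 (2000), arXiv:math-ph/9810003.

\bibitem[Li]{Li} H. Li, Vertex algebras and vertex Poisson algebras, Commun. Contemp. Math. 6 (2004).

\bibitem[PS]{PS} A. V. Petukhov, S. J. Sierra, The Poisson spectrum of the symmetric algebra of the Virasoro algebra, arXiv:2106.02565.

\bibitem[P]{P} T. A. Pham, The orbit method for the Virasoro algebra, arXiv:2504.14670.

\bibitem[XL]{XL} Y. Xue, R. L\"u, Classification of simple bounded weight modules of the Lie algebra of vector fields on $\C^n$, Israel J. Math. 253 (2023).

\end{thebibliography}

\end{document}
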